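\documentclass[aps,preprint,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\av}[1]{\Big\langle\oint #1\Big\rangle}
\newcommand{\Ecl}{E_{\rm cl}}
\newcommand{\cN}{{\cal N}}
\newcommand{\one}{{\bf 1}}
\begin{document}
\title{\bf Exact asymptotics and a multi-kink ground state in the broken phase of scalar light front field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lowest eigenvalue of two dimensional $\frac{\lambda}{4!}\phi^4$ theory in its broken phase, using Discrete Light Cone Quantization without the zero mode. We prove that at every coupling this eigenvalue has a finite continuum limit, common to the even and odd particle sectors and strictly below the classical vacuum energy. At weak coupling we establish two regimes in the resolution $K$. For $\lambda^{-1}\ll K\ll\lambda^{-3}$ the lowest state is a kink-antikink pair, and the usual $1/K$ law holds with the classical kink mass. Beyond $K\sim\lambda^{-3}$ this law gives way to $K^{-1/3}$, up to logarithms. For $K\gg\lambda^{-3}$ and $\ln K\ll\lambda^{-1/22}$, the number of kinks diverges and the eigenvalue reproduces the two-loop vacuum energy of equal-time quantization.
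\end{abstract}
\maketitle

Spontaneous symmetry breaking is a demanding test for light front field theory. The Fock vacuum is an exact eigenstate of the Hamiltonian, so a condensate and its energy must be built from quanta of positive momentum. In Discrete Light Cone Quantization (DLCQ) \cite{dlcq} one diagonalizes a finite matrix at each resolution $K$ and extrapolates. It is therefore important to know whether the limit exists, how it is approached, and which state attains it.

Rozowsky and Thorn \cite{RT} described the broken phase of two dimensional $\phi^4$ theory, without a zero mode, by a kink-antikink coherent state. They expected the lowest eigenvalue to behave as a constant plus $M^2/K$, with the constant differing from its classical value by $O(1)$ at weak coupling. Chakrabarti, Harindranath, Martinovi\v c, Pivovarov and Vary \cite{CHMPV} diagonalized the Hamiltonian up to $K=72$. They observed an approach to even-odd degeneracy and a kink-antikink profile, and fitted the vacuum energy and kink mass to this form. Level crossings to states with more kinks were later found at strong coupling \cite{CHV}.

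Here we replace the extrapolation by upper and lower bounds. We prove that the continuum limit exists, that its $O(1)$ correction vanishes, and that the $1/K$ law is correct in an intermediate range of $K$. Our main result is that the kink-antikink pair ceases to be the lowest state at larger $K$, however small the coupling. The reason is that kinks can supply the momentum needed to create three quanta. This lowers the energy, and the gain is largest when the kinks are dense.

Recent DLCQ calculations, with and without zero mode corrections, locate the critical coupling from the symmetric side and still rely on extrapolation \cite{crit}. Vacuum diagrams are commonly restored on the light front by matching to the equal-time theory \cite{match}, whose broken phase is known accurately from Hamiltonian truncation and resummed perturbation theory \cite{ET}. We know of no earlier proof of the large $K$ behavior in the broken phase of DLCQ.

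We use the Hamiltonian of Ref.~\cite{CHMPV}, with periodic boundary condition and $\mu^2=1$. Let $\theta=\pi x^-/L$, write $\oint$ for the average over $\theta$, and put $f_n=\oint fe^{-in\theta}$. Then
\begin{gather}
\Phi(\theta)=\sum_{n\ge1}\sqrt{h_n}\,\big(a_ne^{-in\theta}+a_n^\dagger e^{in\theta}\big),\qquad h_n=\frac1{4\pi n},\nonumber\\
H=4\pi\oint :\!V(\Phi)\!:\;=\Ecl+4\pi W,\qquad W=\oint :\!g(\Phi)^2\!:\,,
\end{gather}
where $V(x)=-x^2/2+\lambda x^4/24$, $g(x)=(v^2-x^2)/2v$, $v^2=6/\lambda$ and $\Ecl=-6\pi/\lambda$. The classical kink mass is $M_0=4\sqrt2/\lambda$. Let $E_K^\pm$ be the lowest eigenvalue in the even or odd sector with $\sum na_n^\dagger a_n=K$, and let $\chi(k)=\langle a_k^\dagger a_k\rangle$ in a corresponding eigenstate. We abbreviate
\begin{gather}
\kappa=\lambda^3K,\qquad \ell=\ln(Kv),\qquad \epsilon=\ell^{11}/v,\qquad \omega(\kappa)=(\ln^2\kappa/\kappa)^{1/3},\nonumber\\
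\gamma=\frac1{4\pi}\int_0^\infty rK_0(r)^3\,dr=0.04663\ldots,
\end{gather}
where $K_0$ is the Bessel function (see Ref.~\cite{BBBG} for the integral). The letter $C$ denotes positive constants independent of $\lambda$ and $K$. Our results are the following.

{\bf (A)} {\it For every $\lambda>0$, both $E_K^+$ and $E_K^-$ converge as $K\to\infty$ to the same finite limit $E_\infty$, and $E_\infty<\Ecl$. As $\lambda\to0$,}
\begin{equation}
\Ecl-C\sqrt\lambda\;\le\;E_\infty\;\le\;\Ecl-\gamma\lambda+o(\lambda).\label{A}
\end{equation}

{\bf (B)} {\it If $\lambda\to0$, $\lambda K\to\infty$ and $\kappa\to0$, then}
\begin{equation}
E_K^\pm=\Ecl+\frac{(2M_0)^2}{K}\,\big(1+o(1)\big).\label{B}
\end{equation}
{\it Moreover, $\chi(k)/v^2$ tends to $16/(\pi k)$ for odd $k$ and to zero for even $k$.}

{\bf (C)} {\it If $\kappa\ge2$ and $\epsilon$ is smaller than an absolute constant, then}
\begin{equation}
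C^{-1}\omega(\kappa)-C\epsilon\;\le\;\frac{E_K^\pm-\Ecl+\gamma\lambda}{\lambda}\;\le\;C\omega(\kappa)+C\epsilon.\label{C}
\end{equation}
{\it If $\kappa\to\infty$ and $\epsilon\to0$, then $\chi(k)/v^2\to0$ for every fixed $k$, and the mean number of kinks $\nu$, defined in Eq.~(\ref{nu}), diverges. If also $\epsilon\le\omega(\kappa)$, then $\nu$ is of order $(\kappa\ln\kappa)^{1/3}$.}

The term $\epsilon$ in Eq.~(\ref{C}) is negligible, for example, when $1\ll\kappa\le1/\lambda$. The constant $\gamma$ is that of the equal-time sunset diagram. With cubic coupling $\lambda v$ and propagator $G=K_0(\sqrt2\,r)/2\pi$, this diagram contributes $-\frac1{12}(\lambda v)^2\int G^3d^2x=-\gamma\lambda/4\pi$ to the energy density, and $H$ is normalized as $4\pi$ times that density.

We begin with the continuum limit and the degeneracy. Since $H$ has no kinetic term, it is not evident that it is bounded below. DLCQ is known to be related to the equal-time theory on a small spatial circle \cite{HP}, and we use such a circle for comparison. For radius $R$ consider
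\begin{equation}
{\cal H}=K_++K_--\frac1{4\pi}\partial_q^2+2\pi R^2\oint:\!U(q+\Phi_++\Phi_-)\!:\,.
\end{equation}
Here $\Phi_+=\Phi$, $\Phi_-$ is an independent mirror copy, $K_\pm$ are their resolutions, and only the oscillators are normal ordered. The polynomial $U$ is bounded below. Up to a finite constant and a finite change of normal ordering, ${\cal H}/R$ is the $P(\phi)_2$ Hamiltonian on the circle. Its ground state energy is finite; call it ${\cal E}/R$. The spectrum condition of Heifets and Osipov \cite{HO} states that ${\cal H}-{\cal E}\ge|K_+-K_-|$.

Take the expectation value in the product of a DLCQ state, the vacuum of $\Phi_-$, and a real centered Gaussian with $\langle q^2\rangle=\beta$. Choose $U=e^{-\beta\partial^2/2}V$, so that averaging over $q$ returns $V$. The term $K_+$ cancels, and we obtain, at every resolution,
\begin{equation}
H\ge\frac2{R^2}\Big({\cal E}-\frac1{16\pi\beta}\Big).\label{stab}
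\end{equation}
Thus $E_\infty\equiv\inf_{K,\pm}E_K^\pm$ is finite.

Now add one quantum in an unoccupied mode $j$. The expectation values change by
\begin{equation}
\delta\langle H\rangle=\frac1j\Big(-1+\frac\lambda2\langle W_2\rangle\Big),\qquad \delta\langle W_2\rangle=\frac1{2\pi j},\qquad W_2\equiv\oint:\!\Phi^2\!:\,.\label{add}
\end{equation}
Start from a fixed state with energy arbitrarily close to $E_\infty$. Adding one quantum, or two distinct ones, with $j\ge K/3$ reaches either sector at any large $K$ at a cost $O(1/K)$. Hence $E_K^\pm\to E_\infty$.

For the lower bound in Eq.~(\ref{A}), take $R=\lambda^{1/4}$ and $\beta=1/(4\sqrt2\pi R)$. With $\tilde v^2=v^2+3\beta$,
\[
U(x)=\frac\lambda{24}(x^2-\tilde v^2)^2-\frac3{2\lambda}-\beta-\frac{\lambda\beta^2}4.
\]
Writing $\varphi=\Phi_++\Phi_-$, the potential term of ${\cal H}$ is $2\pi R^2U(q)+V_1+V_2$, where
\[
V_1=\frac{\pi\lambda R^2}{12}\oint:\!6q^2\varphi^2+4q\varphi^3+\varphi^4\!:\,,\qquad V_2=-\frac{\pi\lambda R^2\tilde v^2}{6}\oint:\!\varphi^2\!:\,.
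\]
The quadratic operator $\frac12(K_++K_-)+V_2$ has lowest eigenvalue $\frac12\sum_n\big(\sqrt{n^2-m}-n+m/2n\big)$ with $m=O(R^2)$. This is at least $-CR^4$.

For $V_1$ we use Nelson's argument \cite{Nel} at fixed $q$. Put $a=\lambda R^2(1+q^2)$. The polynomial in $V_1$ is at least $2q^2\varphi^2$ and at least $\varphi^4/3$. With a mode cutoff $\Lambda\ge2$, therefore, $V_1\ge-Ca\ln^2\Lambda$. Removing the cutoff changes $V_1$ by at most $Ca\Lambda^{-1/3}$ in the vacuum $L^2$ norm. Hypercontractivity then gives ${\rm Prob}(V_1<-ax)\le Ce^{-x^2}$ for $x>0$. Since $V_1$ has mean zero and variance at most $Ca^2$, it follows that $\ln\langle e^{-4V_1}\rangle_0\le Ca^2$ for all $a$. The logarithmic Sobolev inequality \cite{Nel} gives
\[
\tfrac12(K_++K_-)+V_1\ge-\tfrac14\ln\langle e^{-4V_1}\rangle_0\ge-CR^4-C\lambda^2R^4(q^2-\tilde v^2)^2 .
\]
There remains the double well
\[
-\frac1{4\pi}\partial_q^2+(1-C\lambda R^2)\frac{\pi\lambda R^2}{12}(q^2-\tilde v^2)^2 .
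\]
The lowest eigenvalue of $-\hbar^2\partial_x^2+(x^2-1)^2$ is $2\hbar+O(\hbar^2)$ \cite{Simon}. Here $\hbar$ is of order $\lambda/R$, and rescaling gives $R/\sqrt2+O(\lambda)$. This cancels $2\pi R^2\beta+1/16\pi\beta=R/\sqrt2$ in Eq.~(\ref{stab}), leaving $H\ge\Ecl-C(\lambda+R^4)/R^2$, as claimed.

Next we turn to the vacuum energy and kink mass at finite $K$. The creation of three quanta of total momentum $k$ is governed by
\[
F(k)=\sum_{i+j+n=k}\frac1{Q(i,j,n)},\qquad F_\infty=\int_{x+y+z=1}\frac{dx\,dy}{Q(x,y,z)},\qquad Q=xy+yz+zx,
\]
with all variables positive. Schwinger parameters for $K_0$ give $F_\infty=16\pi\gamma$. We need
\begin{equation}
C^{-1}\,\frac{\ln2k}k\le F_\infty-F(k)\le C\,\frac{\ln2k}k.\label{F}
\end{equation}
To prove this, surround each point $(i,j,n)/k$ by its hexagonal lattice cell, of area $k^{-2}$. On the triangle, $Q=(1-x^2-y^2-z^2)/2$ is concave, so $1/Q$ is convex and its value at a center is at most its cell average. The cells leave uncovered the strip where some coordinate is below $1/3k$, and cover all points with every coordinate above $1/k$. Each of the two boundary strips contributes to the integral an amount of order $k^{-1}\ln2k$. Finally, the cell averages exceed the central values by a total of at most $Ck^{-1}\int_{\rm cells}Q^{-2}\le Ck^{-1}\ln2k$.

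Our central estimate is a lower bound for an arbitrary normalized state of resolution $K$. For fixed small $\delta>0$, and $\epsilon$ small enough depending on $\delta$,
\begin{equation}
\langle H\rangle\ge\Ecl-\gamma\lambda+(1-C\delta)\frac{(\nu M_0)^2}K+\frac\lambda{8\pi}\sum_{k\ge1}\big[F_\infty-F(k)\big]\langle|s_k|^2\rangle-C\lambda\epsilon .\label{main}
\end{equation}
Here $s(\theta)$ is the local sign of the field and $\nu$ is the mean number of kinks, both defined below. The term in $\nu$ favors few kinks, while the sum favors rapid alternation of $s$.

To derive Eq.~(\ref{main}), represent the state by a polynomial $\psi(z_1,\dots,z_K)$, with $\sqrt{h_n}a_n^\dagger=z_n$ and $\sqrt{h_n}a_n=h_n\partial_n$. Brackets around functions of $z$ will denote averages with the Husimi density $\rho\propto|\psi|^2\exp(-\sum|z_n|^2/h_n)$. Put
\[
Z(\theta)=2\,{\rm Re}\sum_{n\le K}z_ne^{in\theta},\qquad t=|Z|-v,\qquad c=\sum_{n\le K}h_n\le\frac\ell{4\pi}.
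\]
Passing to antinormal order gives $\langle W\rangle=\langle\oint w(Z)\rangle$, where $w=g^2-c(3Z^2-v^2)/v^2+3c^2/v^2$. Since $g^2=t^2(1+|Z|/v)^2/4$,
\begin{equation}
w\ge(1-12c/t^2)\,g(Z)^2,\qquad w\ge t^2/4-27c .\label{w}
\end{equation}

Define $\zeta_n=-h_n\bar\partial_n\ln\rho$, $\zeta^+(\theta)=\sum\zeta_ne^{in\theta}$ and $D^+=\sum h_ne^{in\theta}\bar\partial_n$. Let $\zeta^-$ and $D^-$ be their complex conjugates, and $\zeta=\zeta^++\zeta^-$. Because $\psi$ is holomorphic, $\partial_m\bar\partial_n\rho=\rho\,(\bar\zeta_m\zeta_n/h_mh_n-\delta_{mn}/h_n)$ almost everywhere. Integration by parts gives, for smooth $f(z)$ with bounded derivatives,
\begin{equation}
\langle\zeta^\pm f\rangle=\langle D^\pm f\rangle,\qquad\langle\zeta^+\zeta^-f\rangle=c\langle f\rangle+\langle D^+D^-f\rangle .\label{ibp}
\end{equation}
In particular $\langle\oint\zeta^2\rangle=2c$, which is Carlen's identity \cite{Carlen}. The field $u=Z-\zeta$ is the analog of Tweedie's denoised estimate \cite{Efron}. Its Fourier coefficients are $h_n\overline{\partial_n\psi/\psi}$, so
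\begin{equation}
\oint u=0,\qquad\langle|u_k|^2\rangle=h_k\chi(k),\qquad\av{u'^2}=\frac K{2\pi}.\label{u}
\end{equation}

We now separate $Z$ into a sign and a bounded fluctuation. Let $p(b)=\langle\oint\one_{|t|>b}\rangle$. There is a threshold $b\in[20\ell,40\ell]$ with
\begin{equation}
p\equiv p(b)\le2p(b+2)+v^{-6}.\label{pig}
\end{equation}
Indeed, otherwise $p$ would halve at each step of length 2 and fall below $v^{-6}$ within the interval. Let $S$ be a smooth odd function with $|S|\le1$, equal to ${\rm sgn}\,Z$ for $|Z|\ge v/2$, and with $j$th derivative $O(v^{-j})$. Let $\tau$ be smooth and odd, with $\tau(t)=t$ for $|t|\le b$, constant for $t\ge b+1$, and with $0\le\tau'\le1$, $|\tau''|\le C$. Set $s=S(Z)$ and $y=Y(Z)=S(Z)\tau(t)$. Then $|y|\le C\ell$ and $|Y'|\le2$. For $|t|\le b$ we have $Z=vs+y$, and $w$ coincides with
\begin{equation}
\tilde w=(y^2-2c)+\frac sv(y^3-6cy)+\frac1{4v^2}(y^4-12cy^2+12c^2).\label{wt}
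\end{equation}
For $b\le|t|\le4b$, one has $w-\tilde w\ge t^2-\tau^2-2$. For larger $|t|$ use Eq.~(\ref{w}) and $\tilde w\le(b+1)^2+1$. Together these give
\begin{equation}
w-\tilde w\ge b\,\one_{|t|>b+2}-2\,\one_{|t|>b}+(1-\delta)\,g(Z)^2\,\one_{|t|>\delta^2v/2}.\label{gain}
\end{equation}

It remains to estimate the three terms of $\tilde w$. Put $\eta=y-\zeta$ and $\cN=\langle\oint\eta^2\rangle$. By Eq.~(\ref{ibp}), $\langle\zeta y\rangle=2c\langle Y'\rangle$, so the quadratic term obeys
\begin{equation}
\av{(y^2-2c)}=\cN-4c\av{(1-Y')}\ge\cN-\ell p .\label{quad}
\end{equation}

The other terms are integrals of products of fields against rotation invariant kernels. We repeatedly substitute $y=\eta+\zeta$ and apply Eq.~(\ref{ibp}). The derivative is
\[
D^+(\theta)Z(\theta')=\sum_{n\le K}h_ne^{in(\theta-\theta')},
\]
which is bounded by $c$. Write $\simeq$ for equality up to terms containing $Y'-1$, $Y''$, $S'$ or $S''$. These factors vanish for $|t|\le b$. The average of such a term is therefore at most $p$ times the $L^1$ norm of its kernel times the suprema of its factors. Likewise, a term with one factor $\eta$ obeys the same bound with $\sqrt\cN$ in place of $p$ and of that factor. By Abel summation, a Fourier multiplier supported on $1\le n\le K$ has a kernel of norm at most $C\ell$ times its total variation.

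For the cubic term write $y=y^++y^-+r$, where $y^\pm$ contains the modes $1\le\pm n\le K$. All three parts are bounded by $C\ell^2$, and $\eta=\eta^++\eta^-+r$ with $\eta^\pm=y^\pm-\zeta^\pm$. We have
\[
y^3-6cy=2\,{\rm Re}\big[(y^+)^3+3y^+(y^+y^--2c)+3r(y^+)^2\big]+6r(y^+y^--c)+r^2(3y-2r).
\]
At equal angles, $D^\pm s\simeq D^\pm r\simeq D^\pm y^\pm\simeq0$ and $D^\pm y^\mp\simeq c$. Hence
\begin{align*}
\langle sy^+(y^+y^--2c)\rangle&\simeq\langle sy^+\eta^+\eta^-\rangle,\\
\langle sr(y^+)^2\rangle&\simeq\langle sy^+r\eta^+\rangle,\\
\langle sr(y^+y^--c)\rangle&\simeq\langle sy^-r\eta^+\rangle .
\end{align*}
Averaged over $\theta$, each right side is at most $C\ell^2\cN$ in modulus, and so is the term $r^2(3y-2r)$. Only $(y^+)^3$ survives. By symmetry, $\oint s(y^+)^3=\sum_ny_nX_n$ with
\[
X_n=\sum_{i,j}\frac{3h_n}{h_n+h_i+h_j}\,\bar s_{n+i+j}\,y_iy_j,\qquad 1\le n,i,j\le K.
\]
Write the denominator as $\int_0^\infty e^{-x(h_n+h_i+h_j)}dx$. The multiplier $e^{-xh_i}$ has variation at most 2, and the variation of $h_ne^{-xh_n}$ has integral over $x$ at most $C\ell$. So $X(\theta)=2\,{\rm Re}\sum X_ne^{-in\theta}$ has a kernel of norm at most $C\ell^4$, and $|X|\le C\ell^6$. Since $\bar\partial_nX_n\simeq0$, we may replace $y_n$ by $\eta_n$ and find
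\begin{equation}
\av{s(y^3-6cy)}\ge\av{\eta X}-C\ell^2\cN-C\ell^7p .\label{cub}
\end{equation}

Two successive substitutions give Wick's theorem for a product of four factors $y$ and any factors $s$, up to the two kinds of error just described. The contraction of $y_i$ with $\bar y_j$ is $h_i\delta_{ij}$, and that of $y(\theta)$ with itself is $2c$. The contractions cancel in the quartic term of Eq.~(\ref{wt}). In $X^2$ they are evaluated by symmetrizing and using $h_nh_ih_j/(h_n+h_i+h_j)=1/(16\pi^2Q)$. Thus
\begin{gather}
\Big|\av{(y^4-12cy^2+12c^2)}\Big|\le C\ell^3(\sqrt\cN+p),\nonumber\\
\av{X^2}\le\frac3{4\pi^2}\sum_kF(k)\langle|s_k|^2\rangle+C\ell^{11}\sqrt\cN+C\ell^{12}p .\label{wick}
\end{gather}
We combine Eqs.~(\ref{quad})--(\ref{wick}) and complete the square in $\eta$. We keep a term $\epsilon\cN$ aside to absorb $C\ell^{11}\sqrt\cN/v^2\le\epsilon\cN+C'\epsilon/v^2$. The result is
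\begin{equation}
\av{\tilde w}\ge(1-C\epsilon)\av{\tilde\eta^2}-\frac3{16\pi^2v^2}\sum_kF(k)\langle|s_k|^2\rangle-2\ell p-\frac{C\epsilon}{v^2},\label{square}
\end{equation}
where $\tilde\eta=\eta+X/[2(1-C\epsilon)v]$, so that $|\tilde\eta-\eta|\le1$. By Eq.~(\ref{pig}), the first term of Eq.~(\ref{gain}) absorbs all the terms in $p$, up to $C\ell v^{-6}$.

The positive terms that remain pay for the kinks. Let $\hat g=g$ on $|x|\le(1-\delta)v$ and $\hat g=0$ elsewhere. We claim that
\begin{equation}
\av{\hat g(u)^2}\le(1+C\delta)\av{\big[\tilde\eta^2+g(Z)^2\one_{|t|>\delta^2v/2}\big]}.\label{kink}
\end{equation}
Where $|t|\le\delta^2v$, use $u=(Z-y)+\eta$ and $|Z-y|\ge v-\delta^2v$. If $\hat g(u)\ne0$, this gives $|\tilde\eta|\ge(1-2\delta)(v-|u|)\ge(1-2\delta)\hat g(u)$. Where $|t|>\delta^2v$, use $\hat g(u)\le|g(Z)|+|\zeta|$, so that $\hat g(u)^2\le(1+\delta)g(Z)^2+2\zeta^2/\delta$. Apply the second identity in Eq.~(\ref{ibp}) to a smooth cutoff between $|t|=\delta^2v/2$ and $|t|=\delta^2v$. It gives
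\[
\av{\zeta^2\one_{|t|>\delta^2v}}\le C_\delta\,\ell\,p(\delta^2v/2)\le\frac{C'_\delta\,\ell}{v^2}\av{g(Z)^2\one_{|t|>\delta^2v/2}} .
\]
This proves Eq.~(\ref{kink}) for small $\epsilon$.

Now define
\begin{equation}
\Gamma(x)=\int_0^x\hat g,\qquad\tilde s=\frac{\Gamma(u)}{\Gamma(v)},\qquad\nu=\pi\av{|\tilde s'|}.\label{nu}
\end{equation}
Each passage of $u$ between $-v$ and $v$ contributes one unit to $\nu$. As in the Bogomolny bound \cite{Bog}, the Schwarz inequality and Eq.~(\ref{u}) give $\langle\oint\hat g(u)^2\rangle\ge2\nu^2\Gamma(v)^2/\pi K$, where $\Gamma(v)=\frac13v^2(1-O(\delta^2))$. Inserting this with Eqs.~(\ref{gain}), (\ref{square}) and (\ref{kink}), and using $\sum_{k\ge1}|s_k|^2\le\frac12$, we arrive at Eq.~(\ref{main}).

The value of the resolution entered only through Eq.~(\ref{u}). Dropping the positive terms, we therefore have
\begin{equation}
H\ge E_*\equiv\Ecl-\gamma\lambda-C\lambda\epsilon\label{floor}
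\end{equation}
on all states built from the modes $n\le K$. Also, $|u/v-s|$, $|u/v-\tilde s|$ and $1-|\tilde s|$ are each at most $C(|t|+|\zeta|)/v$. By Eq.~(\ref{w}),
\begin{equation}
\av{\big[(u/v-s)^2+(u/v-\tilde s)^2+(1-|\tilde s|)^2\big]}\le\frac{C(\langle W\rangle+\ell)}{v^2}.\label{near}
\end{equation}

For the upper bounds we use trial states of indefinite resolution $K'$, and transfer them to a fixed $K$ as follows. Suppose a trial state uses only modes $n\le\delta K/3$, has energy $E_*+\Delta$ with $\Delta\le v^2$, and has probability $P\ge\frac12$ for $K'\le(1-\delta)K$. By Eq.~(\ref{floor}), one of its components with such a $K'$ and definite parity has energy at most $E_*+\Delta/P$. For this component, Eq.~(\ref{w}) gives $\langle W_2\rangle\le Cv^2$. Adding one or two quanta above $\delta K/3$, by Eq.~(\ref{add}), gives
\begin{equation}
E_K^\pm\le E_*+\frac\Delta P+\frac C{\delta K}.\label{transfer}
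\end{equation}

In the regime (B) take, in the spirit of Ref.~\cite{RT}, the coherent state with profile $v\tanh(\alpha\sin\theta)$. For large $\alpha$ it has $\langle K'\rangle\sim8v^2\alpha/3$ and $\langle H\rangle-\Ecl\sim4v^2/3\alpha$. The product of these is $(2M_0)^2$. Fix $\alpha$ by $\langle K'\rangle=(1-2\delta)K$. The variance of $K'$ is $O(v^2\alpha^2)=O(K^2/v^2)$, so $P\to1$. The Fourier coefficients decay exponentially on the scale $\alpha\sim K/v^2$, so removing the modes above $\delta K/3$ has a negligible effect. Equation~(\ref{transfer}), with $\delta\to0$ at the end, gives the upper bound in Eq.~(\ref{B}).

It follows that $\langle W\rangle=o(v^2)$ in the lowest state. By Eq.~(\ref{near}) and $\oint u=0$, the function $\tilde s$ then comes within $\delta$ of both $1$ and $-1$, with probability tending to one. Hence $\nu\ge2(1-\delta)-o(1)$, and Eq.~(\ref{main}) gives the matching lower bound, since $\lambda\ll M_0^2/K$.

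In the regime (C) a coherent state is not enough, and we dress it with three quanta. Let $\sigma(\theta)=f_J(N\theta)$, where $f_J$ is the Fej\'er mean of order $J\ge2$ of ${\rm sgn}\sin\theta$. Then $|\sigma|\le1$, and its modes are odd multiples of $N$ below $NJ$. The standard bounds on Fej\'er means give
\begin{gather*}
\oint(1-\sigma^2)^2\le\frac CJ,\qquad\sum_{k\ge1}|\sigma_k|^2\ge\frac12-\frac{C\ln J}J,\\
\sum_{k\ge1}k|\sigma_k|^2\le CN\ln J,\qquad\oint\sigma'^2\le CN^2J .
\end{gather*}
Let $A(\theta)$ be the annihilation part of $\Phi$, and put
\[
\Xi=\oint\sigma A^{\dagger3}|0\rangle,\qquad\Theta=-v^{-1}W_2^{-1}\Xi .
\]
The trial state is $|0\rangle+\Theta$, normalized and displaced by $\Phi\to\Phi+v\sigma$.

Expand $g(v\sigma+\Phi)^2$ in powers of $\Phi$. The linear term has zero expectation. The quadratic term has coefficient $(3\sigma^2-1)/2\le1$ and multiplies $2\|A\Theta\|^2\ge0$, so it is bounded by $W_2$. The cubic term is $2\,{\rm Re}\langle\Theta|\Xi\rangle/v$. The quartic term is at most $Cc\langle\Theta|W_2|\Theta\rangle/v^2$. Wick's theorem then gives
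\begin{equation}
\langle W\rangle\le\frac{Cv^2}J-\frac3{16\pi^2v^2}\,\frac{\sum_kF(k)|\sigma_k|^2}{1+\|\Theta\|^2}+\frac{C\ell}{v^4},\qquad\|\Theta\|^2\le\frac C{v^2}\sum_kk|\sigma_k|^2 .\label{trial}
\end{equation}
For $N\le v$ and $J\le K$, we have $\|\Theta\|\le1$ and $\langle K'\rangle\le Cv^2N^2J$. Choose $J$ of order $K/v^2N^2$ so that $\langle K'\rangle\le K/4$. Equations~(\ref{F}), (\ref{trial}) and (\ref{transfer}), with $\delta=P=\frac12$, yield
\[
\frac{E_K^\pm-\Ecl+\gamma\lambda}\lambda\le C\Big(\frac{N^2}\kappa+\frac{\ln2N}N+\frac{N\ell}{v^2}+\epsilon\Big).
\]
Taking $N=\min\big(\lceil(\kappa\ln\kappa)^{1/3}\rceil,\lfloor v\rfloor\big)$ proves the upper bound in Eq.~(\ref{C}).

For the lower bound, note that $\oint|\tilde s(\theta+a)-\tilde s(\theta)|^2\le Ca\oint|\tilde s'|$. Averaging over $0<a<\pi/m$ gives $\sum_{k>m}\langle|\tilde s_k|^2\rangle\le C\nu/m$. Take $m$ to be a large multiple of $1+\nu$. Equation~(\ref{near}), with $\oint u=0$, then shows that $\sum_{1\le k\le m}\langle|s_k|^2\rangle\ge\frac14$ in the lowest state. Equations~(\ref{F}) and (\ref{main}) give
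\begin{equation}
\frac{E_K^\pm-\Ecl+\gamma\lambda}\lambda\ge C^{-1}\Big(\frac{\nu^2}\kappa+\frac{\ln(2+\nu)}{1+\nu}\Big)-C\epsilon .
\end{equation}
The minimum of the bracket over $\nu$ is of order $\omega(\kappa)$, which completes Eq.~(\ref{C}). Comparing each term of the bracket with the upper bound gives the statements about $\nu$.

The upper bound in Eq.~(\ref{A}) follows from $E_\infty\le E_K^\pm$ at $K=\lceil\lambda^{-5}\rceil$. For the strict inequality at arbitrary $\lambda$, take $N=1$ and replace $\Theta$ by $-a\bar\sigma_3a_1^{\dagger3}|0\rangle$. As $J\to\infty$, the term $\oint g(v\sigma)^2$ vanishes and $\sigma_3$ has a nonzero limit. The cubic term is negative and linear in $a$, while the others are $O(a^2)$. So $\langle W\rangle<0$ for small $a>0$ and large $J$.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c|c||}
\hline\hline
$\lambda$ & classical & $\Ecl-\gamma\lambda$ & fit of Ref.~\cite{CHMPV}\\
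\hline
0.5 & $-37.70$ & $-37.72$ & $-37.90(4)$\\
1.0 & $-18.85$ & $-18.90$ & $-18.97(2)$\\
\hline\hline
\end{tabular}
\caption{Vacuum energy from the weak coupling formula, compared with the classical value and the published $1/K$ fit. Our error constants are not explicit, so the third column is not a certified value at these couplings.}
\label{tab}
\end{table}

Table~\ref{tab} compares the two-loop energy with the published fit. The leading terms of Eq.~(\ref{main}) indicate why the diagonalization found a single pair. A second pair costs $12M_0^2/K=384/\lambda^2K$, which exceeds the entire gain $\gamma\lambda$ unless $\kappa$ is above about $8\times10^3$. The data of Ref.~\cite{CHMPV} have $\kappa\le72$. Result (C) shows that, for periodic boundary condition, the passage to many kinks is not confined to strong coupling.

The number density distinguishes the two regimes directly. By Eq.~(\ref{u}), $\chi(k)=4\pi k\langle|u_k|^2\rangle$, and Eq.~(\ref{near}) lets us replace $u/v$ by $s$ or $\tilde s$. In regime (B), Eqs.~(\ref{B}) and (\ref{main}) force $\nu\le2+C\delta$. The variation of $\tilde s$ is at least $4(1-\delta)$ with probability tending to one, so it is below 5 with probability $1-O(\delta)$. In that case $\tilde s$ passes between $\pm\frac34$ only twice. Since its mean is close to zero and its modulus close to one, it is close in $L^2$ to a translate of ${\rm sgn}\sin\theta$. The squared Fourier coefficients of this function are $4/\pi^2k^2$ for odd $k$ and zero for even $k$. Letting $\delta\to0$ proves the sawtooth formula in (B), which is the pattern of Refs.~\cite{RT,CHMPV}.

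In regime (C), with $\kappa\to\infty$ and $\epsilon\to0$, Eqs.~(\ref{C}) and (\ref{main}) force $\sum_k[F_\infty-F(k)]\langle|s_k|^2\rangle\to0$. Every coefficient in this sum is positive, so $\chi(k)/v^2\to0$ for each fixed $k$. The sawtooth at low momentum disappears.

The condensate persists in the continuum limit. Restoring $\mu^2=1\pm a$ adds $\mp2\pi aW_2$ to $H$. By scaling and Eq.~(\ref{A}), its infimum is then $-6\pi(1\pm a)^2/\lambda+O(\sqrt\lambda)$. Use the lowest state at $\mu^2=1$ as a trial state for both signs, and take $a=\lambda^{3/4}$. At each small $\lambda$, for all sufficiently large $K$, we obtain
\begin{equation}
\av{:\!\Phi^2\!:}=\frac6\lambda+O(\lambda^{-1/4}).
\end{equation}

In summary, we have proved that the lowest DLCQ eigenvalue in the broken phase has a finite continuum limit at every coupling, equal in the two sectors and strictly below the classical value. At weak coupling, the kink-antikink state and the $1/K$ law describe the range $\lambda^{-1}\ll K\ll\lambda^{-3}$. Beyond it the lowest state has a growing number of kinks and recovers the equal-time two-loop vacuum energy without a zero mode. Our sharp lower bound requires $\ln K\ll\lambda^{-1/22}$. For $K\to\infty$ at fixed coupling we have only the bounds of (A), and we have not proved that the upper one is attained. Nor have we shown that the even-odd splitting vanishes faster than $1/K$, the stronger criterion of Ref.~\cite{RT}.

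\end{document}
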